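\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\def\Pb{\mathbb{P}} \def\Eb{\mathbb{E}} \def\Zb{\mathbb{Z}} \def\Nb{\mathbb{N}}
\def\Pr{\mathbf{P}} \def\Er{\mathbf{E}} \def\Gc{\mathcal{G}} \def\Xc{\mathcal{X}}
\def\Var{\mathrm{Var}} \def\Cov{\mathrm{Cov}} \def\d{\mathrm{d}} \def\ind{\mathbf{1}}
\def\eps{\varepsilon} \def\oF{\overline{F}} \def\om{\overline{m}} \def\hm{\hat{m}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cly}[lem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Necessary and sufficient conditions for central limit theorems\\ for biased randomly trapped random walks on $\Zb$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a biased randomly trapped random walk in one dimension has Gaussian fluctuations, allowing any centring, any scaling and any law of the traps.
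The annealed CLT and the quenched CLT in probability both hold if and only if the holding time lies in the domain of attraction of the normal law.
The almost sure quenched CLT is more demanding, and we give a necessary and sufficient condition for it too.
Each of these CLTs, when it holds, extends to an invariance principle. In particular, a finite second moment is equivalent to a diffusive quenched invariance principle.
As an application we find all ballistic biased walks on subcritical Galton-Watson trees conditioned to survive that have Gaussian fluctuations, including those at the critical bias.
\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2010 subject classifications:} Primary 60K37, 60F05, 60F17; secondary 60J80.}}

\section{Introduction}\label{Int}
This paper characterises the biased randomly trapped random walks (RTRWs) on $\Zb$ that obey a central limit theorem. The RTRW of Ben Arous, Cabezas, \v{C}ern\'y and Royfman \cite{bccr} is a random walk whose holding times at each site are drawn from a randomly chosen distribution. With a bias, it includes the directed Bouchaud trap model \cite{zi} and describes the motion along the backbone of a graph with dead ends; see \cite{bf} for a survey of such models.

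The closest earlier work is that of Bowditch \cite{bo}. It proves an annealed invariance principle when the holding time has a finite second moment. Assuming also that the quenched mean holding time has a moment of order $2+\eps$, it proves an almost sure quenched CLT for the position at a single time, with an explicit environment dependent centring. Sufficient conditions for stable fluctuations, when the variance is infinite, were later given in \cite{bo2}, and sub-ballistic walks on trees are treated in \cite{bo3}. We are not aware of an earlier necessary and sufficient condition for a quenched CLT in this model.

Related results are known for random walk in random environment on $\Zb$. The quenched CLT in the diffusive regime is due to Goldsheid \cite{go} and, in functional form, to Peterson \cite{pe}. At the edge of that regime, Dolgopyat and Goldsheid \cite{dg} found that hitting times satisfy a quenched CLT in probability but not almost surely. Gin\'e and Zinn \cite{gz} showed that the same distinction arises for the bootstrap of the mean, where almost sure convergence requires a finite variance. For the RTRW a finite variance is not always needed, and the almost sure criterion takes a different form.

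We now define the model. Fix $\beta>1$ and let $Y$ be the random walk on $\Zb$, started from $0$, that steps to the right with probability $\beta/(\beta+1)$ and otherwise to the left. The environment $\omega=(\omega_x)_{x\in\Zb}$ is an i.i.d.\ sequence, with law $\Pr$, of probability measures on $(0,\infty)$. Under the quenched law $P^\omega$ the variables $(\eta_{x,i})_{x\in\Zb,i\geq1}$ are independent of each other and of $Y$, and $\eta_{x,i}$ has law $\omega_x$. The RTRW $(X_t)_{t\geq0}$ is the right-continuous process that follows the path of $Y$ and waits for a time $\eta_{x,i}$ on its $i$th visit to $x$. The annealed law is $\Pb=\int P^\omega\,\Pr(\d\omega)$. We write $\eta:=\eta_{0,1}$ and $\lambda:=(\beta+1)/(\beta-1)$. When $\Eb[\eta]<\infty$, the speed of the walk is $\nu:=(\lambda\Eb[\eta])^{-1}$.

So as not to prescribe a normalisation, we measure the distance of $X_t$ from the whole Gaussian family. With $\Phi$ the standard normal distribution function, let
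\[\Delta^\omega(t):=\inf_{a\in\mathbb{R},\,b>0}\ \sup_{y}\left|P^\omega(X_t\leq y)-\Phi\left(\frac{y-a}{b}\right)\right|,\]
and define $\Delta(t)$ in the same way using $\Pb$. We say that the \emph{annealed CLT} holds if $\Delta(t)\to0$ as $t\to\infty$. The \emph{quenched CLT} holds \emph{in probability} or \emph{almost surely} if $\Delta^\omega(t)\to0$ in that sense under $\Pr$. Thus both the centring and the scaling may depend on $\omega$. Let
\[\oF(u):=\Pb(\eta>u),\qquad \ell(u):=\Eb[(\eta\wedge u)^2],\qquad D(u):=\frac{\ell(u)}{u^2},\qquad N_n(u):=\sum_{x=0}^{n-1}\omega_x(u,\infty),\]
and for $n\geq2$ let $b_n$ be the unique solution of $nD(b_n)=1$. Our main result is that, for every $\beta>1$ and every law of the traps,
\begin{align*}
\text{the annealed CLT holds}&\iff \Er[N_n(b_n)]\to0,\\
\text{the quenched CLT holds in probability}&\iff N_n(b_n)\to0\text{ in $\Pr$-probability},\\
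\text{the quenched CLT holds almost surely}&\iff N_n(b_n)\to0\text{ $\Pr$-almost surely}.
\end{align*}
The first two conditions are each equivalent to the classical condition for the domain of attraction of the normal law,
\begin{equation}\label{DA}
\ell\text{ varies slowly at infinity.}\tag{DA}
\end{equation}
The third is strictly stronger and is not determined by the law of $\eta$.

In Section \ref{FCLT} we show that \eqref{DA} gives annealed and quenched invariance principles, with explicit centring and scaling (Theorem \ref{thmF}). As in \cite{go,pe,bo}, we first study the time needed to reach a given level and then invert. The annealed half of this theorem could also be obtained from the regeneration argument of \cite{bo}.

In Section \ref{Conv} we prove that \eqref{DA} is necessary (Theorem \ref{thmC}). The difficulty is that $X_t$ is the inverse of a sum, and the inversion need not be even approximately linear when no moment is assumed.

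In Section \ref{AS} we prove the almost sure criterion and rewrite it as the convergence of a series (Theorem \ref{thmAS}). Corollary \ref{diff} then shows that $\Eb[\eta^2]<\infty$ gives an almost sure invariance principle with the centring of \cite{bo}. This removes the $2+\eps$ moment from \cite[Theorem 2]{bo} and makes that theorem functional. Conversely, no CLT on the scale $\sqrt t$ holds without a second moment. For traps such as those of the Bouchaud model, Corollary \ref{reg} shows that the second moment is necessary for an almost sure CLT on any scale.

In Section \ref{Sub} we turn to the ballistic biased walk on a subcritical Galton-Watson tree conditioned to survive, with offspring variable $\xi$ of mean $\mu$. The quenched CLT of \cite{bo} assumes $\beta^2\mu<1$ and $\Er[\xi^{3+\eps}]<\infty$. We prove that an almost sure CLT holds if and only if $\beta^2\mu<1$ and $\Er[\xi^3]<\infty$, and we find the exact range of the two weaker CLTs (Theorem \ref{thmT}). In particular, when $\beta=\mu^{-1/2}$ and $\Er[\xi^3]<\infty$, the weaker CLTs hold on a scale of order $\sqrt{n\log n}$, whereas the almost sure CLT fails under every normalisation.

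\section{A functional central limit theorem}\label{FCLT}
We begin by enlarging the model in two ways. All proofs in Sections \ref{FCLT}--\ref{AS} are written for the enlarged model.

First, the trap at $x$ may be any law $Q_x$ of an exchangeable sequence $(\eta_{x,i})_{i\geq1}$ of positive variables. The $Q_x$ are i.i.d., and under $P^\omega$ the sequences at different sites are independent of each other and of $Y$. We write $\omega_x$ for the one-dimensional marginal of $Q_x$. The original model has $Q_x=\omega_x^{\otimes\Nb}$. Its annealed law is the quenched law of the model with the deterministic traps $Q_x=\Er[\omega_0^{\otimes\Nb}]$, and $\eta$ has the same law in both. Annealed statements are therefore special cases of quenched ones.

Second, we allow the variant in which $X$ starts from $-1$, and each of its finitely many sojourns on the negative half-line is spent at $-1$ and has an arbitrary finite duration. This is needed only for trees.

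From now on $\sum_{x<l}$ is a sum over $0\leq x<l$. For $x\geq0$ let $L_x$ be the total number of visits of $Y$ to $x$. It is geometric on $\{1,2,\dots\}$ with mean $\lambda$. A walk started from $x+k$ hits $x$ with probability $\beta^{-k}$, so counting pairs of visits in both orders gives $E[L_xL_{x+k}]=\lambda^2(1+\beta^{-k})$ for $k\geq1$. Put
\[T_x:=\sum_{i=1}^{L_x}\eta_{x,i},\qquad T_x^u:=\sum_{i=1}^{L_x}(\eta_{x,i}\wedge u),\qquad \Sigma_l:=\Sigma_0+\sum_{x<l}T_x,\]
where $\Sigma_0<\infty$ is the total time spent on the negative half-line. The hitting time $\tau_l$ of $l$ is at most $\Sigma_l$. Also $\Sigma_{l-r}\leq\tau_l$, unless the walk later falls below $l-r$. Hence, for $0\leq r\leq l$,
\begin{equation}\label{inv}
P^\omega(\Sigma_{l+r}\leq t)-\beta^{-r}\;\leq\; P^\omega(X_t\geq l)\;\leq\; P^\omega(\Sigma_{l-r}\leq t)+\beta^{-r}.
\end{equation}

We shall use the truncated moments
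\[m_x(u):=E^\omega[\eta_{x,1}\wedge u],\qquad \om(u):=\Eb[\eta\wedge u],\qquad \psi_x(u):=u^{-2}E^\omega[(\eta_{x,1}\wedge u)^2],\qquad \Psi_n(u):=\sum_{x<n}\psi_x(u),\]
and write $m_x:=m_x(\infty)$. Note that $\Er[\psi_0(u)]=D(u)$. Let $v_x(u)$ be the quenched variance of $\eta_{x,1}\wedge u$ and $c_x(u)$ its quenched covariance with $\eta_{x,2}\wedge u$. By exchangeability $0\leq c_x(u)\leq v_x(u)$. Conditioning on $Y$ gives $E^\omega[T_x^u]=\lambda m_x(u)$ and
\begin{equation}\label{var}
\begin{split}
\Var^\omega(T_x^u)&=\lambda v_x(u)+2\lambda(\lambda-1)c_x(u)+\lambda(\lambda-1)m_x(u)^2,\\
\Cov^\omega(T_x^u,T_y^u)&=\lambda^2\beta^{-|x-y|}m_x(u)m_y(u)\qquad(x\neq y).
\end{split}
\end{equation}
Since $2\sum_{k\geq1}\beta^{-k}=\lambda-1$, for any finite set $I$ of non-negative integers we have
\begin{equation}\label{basic}
P^\omega(T_x\neq T_x^u\text{ for some }x\in I)\leq\lambda\sum_{x\in I}\omega_x(u,\infty)\leq\lambda\sum_{x\in I}\psi_x(u),\qquad
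\Var^\omega\Big(\sum_{x\in I}T_x^u\Big)\leq2\lambda^3u^2\sum_{x\in I}\psi_x(u).
\end{equation}

We also record some standard facts (see \cite{bgt}). As $\ell(u)=\int_0^u2v\oF(v)\,\d v$, condition \eqref{DA} is equivalent to $\oF(u)=o(D(u))$. This in turn is equivalent to $n\oF(b_n)\to0$, because $\oF(u)/D(u)\leq(n+1)\oF(b_n)$ on $[b_n,b_{n+1}]$. The sequence $b_n^2/n=\ell(b_n)$ is always non-decreasing. Under \eqref{DA} we have $\Eb[\eta^p]<\infty$ for all $p<2$ and, for every $\eps>0$,
\begin{equation}\label{facts}
b_n=n^{1/2+o(1)},\qquad n\oF(\eps b_n)\to0,\qquad n\Eb[(\eta-b_n)^+]=o(b_n).
\end{equation}

Assume \eqref{DA} for the rest of this section. Write $\hm_x:=m_x(b_n)$ and define
\begin{gather*}
J_n(l):=\sum_{x<l}(\hm_x-\Eb[\eta]),\qquad \Gc_n^\omega(t):=\nu t-\nu\lambda J_n(\lfloor\nu t\rfloor),\\
\sigma_n^2:=\Er\big[\Var^\omega(T_0^{b_n})\big]+\lambda^2(\lambda-1)\Eb[\eta]^2.
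\end{gather*}
By \eqref{var}, $\sigma_n\sqrt n$ is of the same order as $b_n$. In the original model,
\[\sigma_n^2=\lambda\ell(b_n)+\lambda(\lambda-2)\Er[m_0(b_n)^2]+\lambda^2(\lambda-1)\Eb[\eta]^2.\]

Our first lemma controls the centring. Its second part is an estimate for delayed sums in the spirit of \cite{lai}, and it is what makes a $2+\eps$ moment unnecessary.

\begin{lem}\label{env}
For $\Pr$-a.e.\ $\omega$, all $M\in\Nb$ and all $s>0$:
\begin{enumerate}[(i)]
\item $\max_{l\leq Mn}|J_n(l)|=o(n^{3/5})$;
\item $\max\{|J_n(l)-J_n(l')|:\ l,l'\leq Mn,\ |l-l'|\leq n^{2/3}\}\leq10\max_{x<Mn}\hm_x+o(\sqrt n)$;
\item $2n^{-1}\sum_{0\leq x<y<sn}\beta^{-(y-x)}\hm_x\hm_y\to s(\lambda-1)\Eb[\eta]^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p=1.9$. By the Marcinkiewicz-Zygmund strong law, $\sum_{x<l}(m_x-\Eb[\eta])=o(l^{1/p})$. Moreover $0\leq m_x-\hm_x\leq b_n^{1-p}E^\omega[\eta_{x,1}^p]$, and these terms sum over $x<Mn$ to $O(n^{0.55})$ by the strong law. This proves (i).

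For (ii), let $y=n^{0.45}$. The variables $\hm_x\wedge y$ are i.i.d., with variance $O(y^{0.1})$ and mean $\Eb[\eta]+O(y^{-0.9})$. By Bernstein's inequality, their centred sum over a given interval of length at most $n^{2/3}$ exceeds $n^{0.48}$ in modulus with probability at most $2\exp(-cn^{0.03})$. The error in the mean contributes $O(n^{2/3}y^{-0.9})=o(\sqrt n)$. Next, $\Pr(m_0>y)=O(n^{-0.855})$. So the probability that some such interval in $[0,Mn]$ contains eleven sites with $m_x>y$ is $O(n^{1+11(2/3-0.855)})$, which is summable. The Borel-Cantelli lemma gives (ii).

For the upper bound in (iii), use $\hm_x\leq m_x$ and apply the ergodic theorem to $m_x\sum_{k\geq1}\beta^{-k}m_{x+k}$. For the lower bound, keep only the terms with $y-x\leq K$ and use $\hm_x\geq m_x(u)$ for fixed $u$. Then apply the ergodic theorem and let $u,K\to\infty$.
\end{proof}

The invariance principle will follow from two further properties of the environment, required for all $M\in\Nb$ and $\eps>0$:
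\begin{align}
&N_{Mn}(\eps b_n)\to0,\label{E1}\\
&b_n^{-2}\max_{l\leq Mn}\Big|\sum_{x<l}\big(f_x(b_n)-\Er[f_0(b_n)]\big)\Big|\to0\quad\text{for }f_x(u)=v_x(u),\ c_x(u)\text{ and }m_x(u)^2.\label{E2}
\end{align}
Each of the three choices of $f_x(u)$ lies in $[0,u^2\psi_x(u)]$.

We use the following form of the Lindeberg invariance principle (see \cite[Theorem 7.1.4]{ek}). Consider an array of centred variables that are independent within each row. Suppose that, for each $s$, the first $\lfloor sn\rfloor$ variances in row $n$ have a sum tending to $\alpha s$, and the corresponding fourth moments have a sum tending to $0$. Then the partial sum processes converge to a Brownian motion of variance $\alpha$. Convergence of processes always refers to the Skorohod topology on $D([0,\infty),\mathbb{R})$.

\begin{lem}\label{clock}
Let $\omega$ satisfy the conclusions of Lemma \ref{env}, and suppose that \eqref{E1} and \eqref{E2} hold along some sequence of $n$. Along this sequence,
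\[W_n(s):=\frac{\Sigma_{\lfloor sn\rfloor}-\lambda\sum_{x<\lfloor sn\rfloor}\hm_x}{\sigma_n\sqrt n}\]
converges under $P^\omega$ to a standard Brownian motion. Moreover, $\max_{x<Mn}\hm_x=o(b_n)$.
\end{lem}
\begin{proof}
Write $b=b_n$, $v_x=v_x(b)$ and $c_x=c_x(b)$. By \eqref{E2}, $\Psi_{Mn}(b)$ is bounded. The sum below is at most $b^4(\eps^2\Psi_{Mn}(b)+N_{Mn}(\eps b))$ for every $\eps$, so
\begin{equation}\label{four}
\sum_{x<Mn}E^\omega[(\eta_{x,1}\wedge b)^4]=o(b^4).
\end{equation}
This gives the last claim. By \eqref{basic} and \eqref{E1}, we may replace the numerator of $W_n(l/n)$ by $A_l+B_l$, where
\[A_l:=\sum_{x<l}(T_x^b-L_x\hm_x),\qquad B_l:=\sum_{x<l}\hm_x(L_x-\lambda).\]
Passing to a subsequence, we may assume that $\sigma_n^{-2}\Er[\lambda v_0+2\lambda(\lambda-1)c_0]\to\alpha\in[0,1]$.

For $0\leq x\leq y$, let $L_{x,y}$ count the visits of $Y$ to $x$ from its first visit to $y$ until its first visit to $y+1$. Then $L_x=\sum_{y\geq x}L_{x,y}$, and the families $(L_{x,y})_x$ are independent for different $y$. Also $\|L_{x,y}\|_4\leq C\rho^{y-x}$ with $\rho=\beta^{-1/4}$. In particular, $L_x$ is within $C\rho^{y-x}$ in $L^4$ of a variable independent of $L_y$. Hence $\Cov(L_x^i,L_y^j)$ decays exponentially in $y-x$ for $i,j\in\{1,2\}$.

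Given $Y$, the increments of $A$ are independent and centred, with variances $L_xv_x+L_x(L_x-1)c_x$. By \eqref{E2}, the sum of these variances over $x<sn$ has mean $(\alpha s+o(1))n\sigma_n^2$. Its variance is at most $C\sum_{x<sn}v_x^2=o(b^4)$. The sum of the conditional fourth moments has mean $o(b^4)$ by \eqref{four}. So the conditional law of $(A_{\lfloor sn\rfloor}/(\sigma_n\sqrt n))_{s\geq0}$ given $Y$ converges in probability to that of a Brownian motion of variance $\alpha$.

To treat $B$, let $\zeta_y:=\sum_{x=0}^y\hm_xL_{x,y}$. These variables are independent, and
\[\sum_{x<l}\hm_xL_x=\sum_{y<l}\zeta_y+R_l,\qquad R_l:=\sum_{x<l}\hm_x\sum_{y\geq l}L_{x,y}.\]
Both $\|\zeta_y\|_4$ and $\|R_{y+1}\|_4$ are at most $C\sum_{x=0}^y\rho^{y-x}\hm_x$. By Jensen's inequality and \eqref{four},
\[\sum_{y<Mn}E[\zeta_y^4+R_{y+1}^4]\leq C\sum_{x<Mn}\hm_x^4=o(b^4).\]
Thus $\max_{l\leq Mn}R_l$ is $o(b)$ in $L^4$, and the $\zeta_y$ satisfy the fourth moment condition. Finally, by \eqref{E2} and Lemma \ref{env}(iii), with $l=\lfloor sn\rfloor$,
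\[\Var(B_l)=\lambda(\lambda-1)\sum_{x<l}\hm_x^2+2\lambda^2\sum_{0\leq x<y<l}\beta^{-(y-x)}\hm_x\hm_y=((1-\alpha)s+o(1))n\sigma_n^2.\]
So the rescaled process $B$ converges to a Brownian motion of variance $1-\alpha$. As $B$ is a function of $Y$, the two limits are independent, and their sum is a standard Brownian motion.
\end{proof}

\begin{prp}\label{walk}
Under the assumptions of Lemma \ref{clock}, and along the same sequence,
\begin{equation}\label{Bn}
B_t^n:=\frac{X_{nt}-\Gc_n^\omega(nt)}{\nu^{3/2}\sigma_n\sqrt n}
\end{equation}
converges under $P^\omega$ to a standard Brownian motion.
\end{prp}
\begin{proof}
Fix $M$. All error terms below are in $P^\omega$-probability and uniform in $t\leq Mn$. Let $Z_t$ be the largest $l\geq0$ with $\Sigma_l\leq t$, or $0$ if there is none. We have
\[\Sigma_l=l/\nu+\lambda J_n(l)+\sigma_n\sqrt n\,W_n(l/n),\]
so $Z_{Mn}\leq M'n$ with probability tending to $1$, where $M':=\lceil\nu M\rceil+1$. With probability tending to $1$, the walk never falls back by more than $n^{1/4}$ from a level below $2M'n$. On these events $|X_t-Z_t|\leq n^{1/4}+2$, by the argument for \eqref{inv}.

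By Lemma \ref{clock}, $|t-\Sigma_{Z_t}|\leq\Sigma_0+\max_{x\leq M'n}T_x=o(b_n)$. Therefore
\[Z_t=\nu t-\nu\lambda J_n(Z_t)-\nu\sigma_n\sqrt n\,W_n(Z_t/n)+o(b_n).\]
Lemma \ref{env}(i) now gives $Z_t-\nu t=o(n^{3/5})$. By Lemma \ref{env}(ii) and the continuity of the limit of $W_n$, we may replace $Z_t$ by $\lfloor\nu t\rfloor$ on the right-hand side. Hence $B^n_t=-\nu^{-1/2}W_n(\nu t)+o(1)$ uniformly in $t\leq M$.
\end{proof}

\begin{thm}\label{thmF}
Suppose that $\beta>1$ and \eqref{DA} holds. Then the law of $B^n$ under $P^\omega$ converges in $\Pr$-probability to the law of a standard Brownian motion. Under $\Pb$, the process
\[\frac{X_{nt}-\nu nt}{\nu^{3/2}\tilde\sigma_n\sqrt n},\qquad\text{where}\quad\tilde\sigma_n^2:=\sigma_n^2+\lambda^2\Var_{\Pr}(m_0(b_n)),\]
converges in distribution to a standard Brownian motion.
\end{thm}
\begin{proof}
By \eqref{facts}, condition \eqref{E1} holds in mean. For every $\eps>0$,
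\[n\Er[\psi_0(b_n)^2]\leq nb_n^{-4}\Eb[(\eta\wedge b_n)^4]\leq\eps^2+n\oF(\eps b_n).\]
So \eqref{E2} holds in probability, by Kolmogorov's maximal inequality. Every subsequence thus has a further subsequence along which Proposition \ref{walk} applies to $\Pr$-a.e.\ $\omega$. This proves the first statement.

For the second, apply the first to the deterministic traps $\Er[Q_0]$. This replaces $\sigma_n$ by $\tilde\sigma_n$. It also replaces $J_n(l)$ by $-l\,\Eb[(\eta-b_n)^+]$, which is negligible by \eqref{facts}.
\end{proof}

\section{Necessity of the domain of attraction condition}\label{Conv}
The aim of this section is the converse of Theorem \ref{thmF}. We first show that a CLT forces the truncated mean $\om$ to vary slowly. This makes the relation between time and distance linear on the scale of the fluctuations. We then show that long holding times on that scale produce a tail too heavy to be Gaussian.

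\begin{lem}\label{slow}
If the quenched CLT holds in probability, then $\om$ varies slowly at infinity.
\end{lem}
\begin{proof}
Suppose not. Since $\om(u)=\int_0^u\oF(v)\,\d v$, there are $c>0$ and a sequence of $u\to\infty$ along which $u\oF(u)\geq c\,\om(u)$. We work along this sequence. Let $z_x:=m_x(u)/u\in[0,1]$ and $\bar z:=\Er[z_0]$, so that $\bar z\to0$ and $\omega_x(u,\infty)\leq z_x$. Markov's inequality for $\sum T_x^u$ gives
\begin{equation}\label{mark}
P^\omega\Big(\sum_{x<l}T_x\geq\theta u\Big)\leq\frac\lambda\theta\sum_{x<l}z_x,\qquad 0<\theta\leq1.
\end{equation}
Note also that $P^\omega(\Sigma_0>u/2)\to0$ for $\Pr$-a.e.\ $\omega$. There are two cases.

\emph{Case 1: for some $\gamma\in(0,1/(2\lambda))$ and $c'>0$, we have $\Pr(z_0>\gamma)\geq c'\bar z$ along a subsequence.} Let $n=\lfloor\gamma/(2\bar z)\rfloor$. The events $\{\sum_{y<x}z_y\leq\gamma<z_x\}$, for $0\leq x<n$, are disjoint, and each has probability at least $c'\bar z/2$. Their union therefore has probability at least $c'\gamma/5$ for large $u$.

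On the event indexed by $x$, we have $P^\omega(\sum_{y<x}T_y<u)\geq1/2$ by \eqref{mark}. Independently, $\eta_{x,1}>\gamma u/2$ with probability at least $\gamma/2$. So with $P^\omega$-probability at least $\gamma/4-P^\omega(\Sigma_0>u)$, the walk reaches $x$ by time $2u$ and then stays there for longer than $\gamma u/2$. In that case it is at $x$ at one of the times $i\gamma u/2$ with $1\leq i\leq4/\gamma+1$. Thus, with $\Pr$-probability bounded away from zero, the law of $X_t$ has an atom of mass at least $\gamma^2/40$ at one of these deterministic times. No atom can exceed $2\Delta^\omega(t)$, so this is a contradiction.

\emph{Case 2: $\Pr(z_0>\gamma)=o(\bar z)$ for every $\gamma>0$.} Then $\Er[z_0^2]=o(\bar z)$. Let $n=\lfloor1/(8\lambda\bar z)\rfloor$. By Chebyshev's inequality, $\lambda\sum_{x<3n}z_x\to3/8$ in probability, and $N_n(u)\geq c/(9\lambda)$ with probability tending to $1$. By \eqref{mark} with $\theta=1/2$ and \eqref{inv},
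\[P^\omega(X_u\geq2n)\geq1/4-o(1),\]
where the error tends to $0$ in $\Pr$-probability. On the other hand,
\[P^\omega(X_u<n)\geq P^\omega(\eta_{x,1}>u\text{ for some }0\leq x<n)\geq1-e^{-N_n(u)}.\]
Suppose that a Gaussian law with mean $a$ and standard deviation $b$ gives mass at least $\Phi(-y)$, where $y>0$, to each of $(-\infty,n)$ and $[2n,\infty)$. Then $(n-a)/b\geq-y$ and $n/b\leq2y$. So it gives mass at least $\Phi(-5y)$ to $(-\infty,-n]$. Since $P^\omega(X_u\leq-n)\leq\beta^{-n}\to0$, we again have a contradiction.
\end{proof}

Suppose now that $\om$ varies slowly, and define
\[k(u):=\frac{u}{\lambda\om(u)},\qquad\kappa(u):=k(u)D(u),\qquad K(u):=\kappa(u)^{-1/2},\qquad w(u):=\lceil3K(u)k(u)\rceil.\]
Here $k(u)\to\infty$ is the typical distance travelled in time $u$. For any $\eps\in(0,1)$,
\[uD(u)=u^{-1}\int_0^u2v\oF(v)\,\d v\leq2\eps\,\om(u)+2(\om(u)-\om(\eps u)),\]
so $\kappa(u)\to0$. Call the pair $(n,u)$ \emph{regular} for $\omega$ if
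\[\sum_{x=n}^{n+w(u)-1}\psi_x(u)\leq\kappa(u)^{1/8}\qquad\text{and}\qquad\max_{l\leq w(u)}\Big|\sum_{x=n}^{n+l-1}(m_x(u)-\om(u))\Big|\leq\kappa(u)^{1/8}u.\]
This event depends only on the sites $x\geq n$. For large $u$ we have $w(u)D(u)\leq4\kappa(u)^{1/2}$, so the inequalities of Markov and Kolmogorov give
\begin{equation}\label{regprob}
\Pr((n,u)\text{ is not regular})\leq8\kappa(u)^{1/4}.
\end{equation}
Let $H_n(u):=\lambda\sum_{x<n}m_x(u)$ and $\eps_0:=1/(16\lambda^3)$. The next lemma concerns a single fixed environment, and it will be used again in Section \ref{AS}.

\begin{lem}\label{notG}
Suppose that $\om$ varies slowly. Fix $\omega$ and $\delta\in(0,1)$. Let $n_j$, $u_j\to\infty$ and $t_j$ be sequences such that $(n_j,u_j)$ is regular and
\[\Psi_{n_j}(u_j)\leq\eps_0,\qquad N_{n_j}(\delta u_j)\geq\delta,\qquad \tfrac12K(u_j)\leq\frac{t_j-H_{n_j}(u_j)}{u_j}\leq2K(u_j).\]
Then $\Delta^\omega(t_j)$ does not tend to $0$. This remains true if $X_{t_j}$ is replaced by any random variable that differs from it by $o(k(u_j))$ in probability.
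\end{lem}
\begin{proof}
We drop the index $j$ and write $H=H_n(u)$ and $k=k(u)$. By \eqref{basic} and Chebyshev's inequality, for any $I\subseteq[0,n)$,
\begin{equation}\label{cheb}
P^\omega\Big(\Big|\sum_{x\in I}(T_x^u-\lambda m_x(u))\Big|>yu\Big)\leq\frac1{8y^2}.
\end{equation}
Moreover, with probability at least $15/16$ we have $T_x=T_x^u$ for all $x\in[0,n)$. So along a subsequence $(\Sigma_n-H)/u$ converges in law to a variable $V$ with values in $(-\infty,\infty]$ and $P(|V|\leq1)\geq3/4$. We claim that
\begin{equation}\label{heavy}
\limsup_{y\to\infty}y^{-2}\log P(V\geq y)=0.
\end{equation}
To prove this, fix $r\in\Nb$.

Suppose first that there is $\gamma>0$ such that, along a further subsequence, some $x\in[0,n)$ has $m_x(u)\geq\gamma u$. The variable $\sum_{i\leq r}(\eta_{x,i}\wedge u)$ is at most $ru$ and has mean at least $r\gamma u$. It is therefore at least $r\gamma u/2$ with probability at least $\gamma/2$. With probability $(\beta/(1+\beta)^2)^r$, the walk $Y$ makes $r$ round trips $x\to x+1\to x$ immediately after first reaching $x$. Conditioning on this event adds $r$ to $L_x$ and $L_{x+1}$, and otherwise leaves the law of the local times unchanged. By \eqref{cheb}, the sites of $[0,n)\setminus\{x\}$ then contribute at least $H-(\lambda+1)u$ to $\Sigma_n$ with conditional probability at least $1/2$. This is independent of the holding times at $x$. Hence
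\[P\Big(V\geq\frac{r\gamma}2-\lambda-1\Big)\geq\frac\gamma4\Big(\frac{\beta}{(1+\beta)^2}\Big)^r,\]
which implies \eqref{heavy}.

Otherwise $\max_{0\leq x<n}m_x(u)/u\to0$, and so $\max_{0\leq x<n}\omega_x(\delta u,\infty)\to0$. For large $j$ we can then choose disjoint sets $I_1,\dots,I_r\subseteq[0,n)$ with
\[s_i:=\sum_{x\in I_i}\omega_x(\delta u,\infty)\in[\delta/(2r),\delta/r].\]
Let $\Pi:=\prod_{i=1}^r\#\{x\in I_i:\eta_{x,1}>\delta u\}$. Then $E^\omega[\Pi]=\prod s_i$ and $E^\omega[\Pi^2]\leq\prod s_i(1+s_i)$. Let $A:=\{\Sigma_n\geq H+(r\delta-2)u\}$. Given $x_i\in I_i$ for $i\leq r$, the event that every $\eta_{x_i,1}$ exceeds $\delta u$ is independent of the times $T_y$ at the other sites of $[0,n)$. By \eqref{cheb}, for large $j$ those times sum to at least $H-2u$ with probability at least $1/2$. If both events occur then so does $A$. Summing over $(x_1,\dots,x_r)$ gives $E^\omega[\Pi\ind_A]\geq E^\omega[\Pi]/2$. By the Cauchy-Schwarz inequality,
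\[P^\omega(A)\geq\frac14\prod_{i=1}^r\frac{s_i}{1+s_i}\geq\frac14\Big(\frac\delta{4r}\Big)^r.\]
This bound passes to $P(V\geq r\delta-2)$, and \eqref{heavy} follows in this case too.

We now transfer this to the walk. Let $K':=(t-H)/u$, fix $y\in\mathbb{R}$, and put $l=n+\lfloor(K'-y)k\rfloor$ and $r=\lceil\sqrt k\rceil$. For large $j$, both $l-r$ and $l+r$ lie in $[n,n+w(u)]$. By regularity and \eqref{basic},
\[(\Sigma_{l\pm r}-\Sigma_n)/u-(K'-y)\to0\]
in $P^\omega$-probability. If $y$ is a continuity point of the law of $V$, then \eqref{inv} gives $P^\omega(X_t\geq l)\to P(V\leq y)$. Thus $(n+K'k-X_t)/k$ converges in law to $V$ on $(-\infty,\infty]$, and an error $o(k)$ in $X_t$ does not change this.

If $\Delta^\omega(t_j)\to0$, then $V$ is also a limit of Gaussian variables. Their means and variances are bounded, because $P(|V|\leq1)\geq3/4$. So $V$ is Gaussian or constant, which contradicts \eqref{heavy}.
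\end{proof}

It remains to find scales at which the hypotheses of Lemma \ref{notG} hold with positive probability. We choose them by the device of P\'olya peaks (see \cite[Section 2.5]{bgt}).

\begin{thm}\label{thmC}
Let $\beta>1$. The following are equivalent:
\begin{enumerate}[(i)]
\item the annealed CLT holds;
\item the quenched CLT holds in probability;
\item condition \eqref{DA} holds;
\item $N_n(b_n)\to0$ in $\Pr$-probability, or equivalently in mean.
\end{enumerate}
\end{thm}
\begin{proof}
We have $\Er[N_n(b_n)]=n\oF(b_n)\leq1$ and $\Er[N_n(b_n)^2]\leq2$. So the two forms of (iv) are equivalent to each other and to (iii). Theorem \ref{thmF} shows that (iii) implies (i) and (ii). Since (i) is (ii) for the deterministic traps $\Er[Q_0]$, it remains to show that (ii) implies (iii).

Assume that (ii) holds and (iii) fails. By Lemma \ref{slow}, $\om$ varies slowly, and hence $v^{1/2}\oF(v)\leq v^{-1/2}\om(v)\to0$. There are $c>0$ and arbitrarily large $v_0$ with $\oF(v_0)\geq cD(v_0)$. For each such $v_0$, choose $v_1\geq v_0$ at which $v^{1/2}\oF(v)$ is at least half its supremum over $[v_0,\infty)$. Then $\oF(v)\leq2(v_1/v)^{1/2}\oF(v_1)$ for all $v\geq v_0$. So, for $A\geq1$,
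\[D(Av_1)=\frac{v_0^2D(v_0)+\int_{v_0}^{Av_1}2v\oF(v)\,\d v}{(Av_1)^2}\leq\Big(\frac2c+3\Big)A^{-1/2}\oF(v_1).\]
Let $n=\lceil1/\oF(v_1)\rceil$ and $u=Av_1$. Here $A\geq2$ is a constant, large enough that $\Er[\Psi_n(u)]=nD(u)\leq\eps_0/16$.

The variable $N_n(v_1)$ has mean at least $1$ and variance at most its mean. By the Paley-Zygmund inequality, it is at least $1/2$ with probability at least $1/8$. Therefore, with $\delta=1/A$,
\[\Pr\big(\Psi_n(u)\leq\eps_0,\ N_n(\delta u)\geq\delta\big)\geq1/16.\]
Take the deterministic time $t=\lambda n\om(u)+K(u)u$. The variable $H_n(u)$ has mean $\lambda n\om(u)$ and variance at most $\lambda^2\eps_0u^2$, while $K(u)\to\infty$. Together with \eqref{regprob}, this shows that the remaining hypotheses of Lemma \ref{notG} hold with probability tending to $1$ as $v_0\to\infty$.

By (ii), we can choose a sequence of $v_0\to\infty$ along which $\Delta^\omega(t)\to0$ almost surely. With probability at least $1/16$, all the hypotheses of Lemma \ref{notG} hold infinitely often along this sequence. This is a contradiction.
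\end{proof}

\section{Almost sure quenched central limit theorem}\label{AS}
In this section we find the exact condition for the almost sure CLT. As in Prokhorov's treatment of the strong law of large numbers \cite{pr}, we work on dyadic scales. For $j\geq1$ let
\[a_j:=b_{2^j},\qquad\phi_{x,j}:=\omega_x(a_j,\infty),\qquad p_j(\delta):=\Pr\big(N_{2^j}(a_j)>\delta\big),\qquad I_j:=[2^{j-1},2^j).\]
Since $b_n^2/n$ is non-decreasing, $a_k^2\leq2^{k-j}a_j^2$ for $k\leq j$. Splitting $[0,2^j)$ into two halves gives
\begin{equation}\label{half}
p_j(\delta)\leq2\Pr\Big(\sum_{x\in I_j}\phi_{x,j}>\delta/2\Big).
\end{equation}
Also $1-p_j(\delta)\leq(1-\Pr(\phi_{0,j}>\delta))^{2^j}$, so
\begin{equation}\label{one}
2^j\Pr(\phi_{0,j}>\delta)\leq2p_j(\delta)\qquad\text{whenever }p_j(\delta)\leq1/2.
\end{equation}

The main step is to show that the probabilities $p_j(\delta)$, which involve only the tails of the traps, also control the fluctuations of the truncated variances. Assume \eqref{DA} and fix $\delta>0$, so that $p_j:=p_j(\delta)\to0$. Let
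\[q_j:=2^{-j}+\sum_{k=1}^j2^{k-j}p_k.\]
Then $q_j\to0$, and
\begin{equation}\label{qp}
q_j\geq p_j,\qquad q_{j+1}\geq q_j/2,\qquad\sum_{j\leq J}q_j\leq1+2\sum_{j\leq J}p_j.
\end{equation}
Take any $k_0$ such that $q_k\leq1/4$ for all $k\geq k_0$, and set $U_x:=\sum_{k\geq k_0}2^{k+1}\ind_{\{\phi_{x,k}>\delta\}}$.

\begin{lem}\label{conc}
Let $M\in\Nb$ and let $j$ be sufficiently large. Let $f_x$ be a measurable function of the trap $Q_x$, the same function for every $x$, with $0\leq f_x\leq\psi_x(a_j)$. Then $f_x=f_x'+f_x''$, where $f'_x$ and $f''_x$ are non-negative functions of $Q_x$ such that $f_x''\leq2^{-j}U_x$ and
\[\Pr\Big(\max_{l\leq M2^j}\Big|\sum_{x<l}(f_x'-\Er[f_0'])\Big|>128(M+1)\delta\Big)\leq2q_j^2.\]
\end{lem}
\begin{proof}
Write $\phi'_{x,k}:=\phi_{x,k}\wedge\delta$. Splitting the integral at the points $a_k$ gives
\[\psi_x(a_j)=a_j^{-2}\int_0^{a_j}2v\,\omega_x(v,\infty)\,\d v\leq2^{k_0-j}+\sum_{k=k_0}^{j-1}2^{k+1-j}\phi_{x,k}\leq g_x+2^{-j}U_x,\]
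where $g_x:=2^{k_0-j}+\sum_{i=1}^{j-k_0}2^{1-i}\phi'_{x,j-i}$. We take $f_x':=f_x\wedge g_x$.

Let $h(y):=e^y-1-y$ and $\theta_k:=\log(1/q_k)$. For $k_0\leq k\leq j$ we have $1\leq\theta_k\leq k$ and, by \eqref{qp},
\begin{equation}\label{theta}
\theta_j\leq(1+j-k)\theta_k.
\end{equation}
We first turn $p_k$ into an exponential moment, using the argument of Hoffmann-J{\o}rgensen \cite{hj}. The sum $Z:=\sum_{x<2^k}\phi'_{x,k}$ has i.i.d.\ terms in $[0,\delta]$, and $\Pr(Z>\delta)\leq q_k$. Restarting the sum each time it has gained more than $\delta$ gives $\Pr(Z>2r\delta)\leq q_k^r$ for $r\geq1$. Hence
\[\Er\big[e^{\theta_kZ/(4\delta)}\big]\leq\sum_{r\geq0}q_k^rq_k^{-(r+1)/2}\leq2q_k^{-1/2}\leq e^{\theta_k}.\]
Taking the $2^k$th root, $\Er[h(\theta_k\phi'_{0,k}/(4\delta))]\leq e^{\theta_k2^{-k}}-1\leq2\theta_k2^{-k}$. Since $h(sy)\leq s^2h(y)$ for $s\in[0,1]$ and $y\geq0$, we obtain
\begin{equation}\label{hk}
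\Er\big[h(s\theta_k\phi'_{0,k}/(4\delta))\big]\leq2s^2\theta_k2^{-k},\qquad s\in[0,1].
\end{equation}

Now let $t:=\theta_j/(64\delta)$. Applying the convexity of $h$ with the weights $\frac14(3/4)^i$, $i\geq0$, gives
\[h(tg_0)\leq\frac14h(4t2^{k_0-j})+\sum_{i=1}^{j-k_0}\frac14\Big(\frac34\Big)^ih\big(8t(2/3)^i\phi'_{0,j-i}\big).\]
To the $i$th term we apply \eqref{hk} with $k=j-i$ and $s=(2/3)^i\theta_j/(2\theta_{j-i})$, which is at most $1$ by \eqref{theta}. Using \eqref{theta} once more, the expectation of this term is at most $\frac18(1+i)(2/3)^i\theta_j2^{-j}$. These bounds sum to at most $\theta_j2^{-j}$. The first term is $O(j^24^{-j})$. So $\Er[h(tg_0)]\leq2\theta_j2^{-j}$ for large $j$.

As $0\leq f_0'\leq g_0$ and $h(-y)\leq h(y)$ for $y\geq0$,
\[\log\Er\big[e^{\pm t(f_0'-\Er[f_0'])}\big]\leq\Er[h(\pm tf_0')]\leq2\theta_j2^{-j}.\]
By Doob's inequality, the probability in the statement is at most $2\exp(-128(M+1)\delta t+2M\theta_j)=2q_j^2$.
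\end{proof}

The next lemma extracts what we need from Lemma \ref{notG}.

\begin{lem}\label{blocks}
Suppose that the quenched CLT holds almost surely. Then, for all $\delta,C>0$, the events
\[E_j(\delta,C):=\Big\{\sum_{x\in I_j}\phi_{x,j}>\delta,\ \sum_{x\in I_j}\psi_x(a_j)\leq C\Big\}\]
have summable probabilities.
\end{lem}
\begin{proof}
By Theorem \ref{thmC}, \eqref{DA} holds, so $\om$ varies slowly. Suppose that the probabilities are not summable. The events $E_j:=E_j(\delta,C)$ are independent, so they occur infinitely often almost surely. The event $G_j:=\{\Psi_{2^{j-1}}(a_j)\leq1\}$ has probability at least $1/2$ and is independent of $(E_i)_{i\geq j}$. Decomposing according to the last $j\in[J,J']$ for which $E_j$ occurs,
\[\Pr\Big(\bigcup_{j=J}^{J'}(E_j\cap G_j)\Big)\geq\frac12\Pr\Big(\bigcup_{j=J}^{J'}E_j\Big).\]
Hence, with probability at least $1/2$, infinitely many of the events
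\[F_j:=\{N_{2^j}(a_j)>\delta,\ \Psi_{2^j}(a_j)\leq C+1\}\]
occur.

Let $n=2^j$, and let $u_j$ be the smallest $u\geq a_j$ with $\Psi_n(u)\leq\eps_0$. Choose $\delta'\in(0,\delta\wedge1)$ with $\delta'+\delta'^2(C+1)\leq\eps_0$. We claim that $N_n(\delta'u_j)\geq\delta'$ on $F_j$. This is clear if $\delta'u_j\leq a_j$. Otherwise,
\[\eps_0=\Psi_n(u_j)\leq\delta'^2\Psi_n(\delta'u_j)+N_n(\delta'u_j)\leq\delta'^2(C+1)+N_n(\delta'u_j),\]
which gives the claim.

Both $F_j$ and $u_j$ are determined by the sites in $[0,2^j)$. By \eqref{regprob}, the conditional probability given these sites that $(2^j,u_j)$ is regular tends to $1$ uniformly. Decompose according to the first $j\geq J$ for which $F_j$ occurs, and let $J\to\infty$. It follows that, with probability at least $1/2$, there are infinitely many $j$ for which $F_j$ occurs and $(2^j,u_j)$ is regular. Lemma \ref{notG}, with $t_j=H_{2^j}(u_j)+K(u_j)u_j$, then contradicts the almost sure CLT.
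\end{proof}

\begin{thm}\label{thmAS}
Let $\beta>1$. The following are equivalent:
\begin{enumerate}[(i)]
\item the quenched CLT holds almost surely;
\item $N_n(b_n)\to0$ $\Pr$-almost surely;
\item $\sum_j\Pr(N_{2^j}(b_{2^j})>\delta)<\infty$ for every $\delta>0$;
\item \eqref{DA} holds and, for $\Pr$-a.e.\ $\omega$, the process $B^n$ of \eqref{Bn} converges under $P^\omega$ to a standard Brownian motion.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (iv) implies (i). Under (ii), the independent variables $\sum_{x\in I_j}\phi_{x,j}$ tend to $0$ almost surely. So (iii) follows from \eqref{half} and the second Borel-Cantelli lemma.

\emph{(iii) implies (ii) and (iv).} Given $M$ and $\eps$, there is $r$ such that $N_{Mn}(\eps b_n)\leq N_{2^{j+r}}(a_{j-r})$ whenever $j>r$ and $2^j\leq n<2^{j+1}$. The right-hand side exceeds $\delta$ with probability at most $4^rp_{j-r}(4^{-r}\delta)$, which is summable. So \eqref{E1} holds almost surely. This gives (ii), and hence \eqref{DA} by Theorem \ref{thmC}.

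For \eqref{E2}, apply Lemma \ref{conc} to $a_j^{-2}f_x(a_j)$, for each of the three choices of $f$. By \eqref{qp} we have $\sum q_j^2<\infty$, and by \eqref{one} we have $\Er[U_0]\leq4\sum_{k\geq k_0}p_k$. The Borel-Cantelli lemma and the strong law for $(U_x)$ show that, almost surely,
\[\limsup_{j\to\infty}\ a_j^{-2}\max_{l\leq M2^j}\Big|\sum_{x<l}\big(f_x(a_j)-\Er[f_0(a_j)]\big)\Big|\leq128(M+1)\delta+8M\sum_{k\geq k_0}p_k(\delta).\]
Letting $k_0\to\infty$ and then $\delta\to0$, the left-hand side is zero for every $M$. For $2^j\leq n<2^{j+1}$ we have $|f_x(b_n)-f_x(a_j)|\leq4b_n^2\phi_{x,j}$. Moreover $\sum_{x<Mn}\phi_{x,j}\to0$ almost surely and in mean. So \eqref{E2} holds almost surely, and Proposition \ref{walk} gives (iv).

\emph{(i) implies (iii).} By Theorem \ref{thmC}, \eqref{DA} holds. Fix $\delta>0$ and let $\pi_j:=\Pr(\phi_{0,j}>\delta)$, so that $2^j\pi_j\to0$ by \eqref{one}. For $x\in I_j$, consider the event that $x$ is the only site of $I_j$ with $\phi_{x,j}>\delta$ and that $\sum_{y\in I_j\setminus\{x\}}\psi_y(a_j)\leq2$. These events are disjoint and contained in $E_j(\delta,3)$. For large $j$, each has probability at least $\pi_j(3/4-2^{j-1}\pi_j)\geq\pi_j/2$. Lemma \ref{blocks} therefore gives $\sum2^j\pi_j<\infty$, that is, $\Er[U_0]<\infty$.

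The variables $2^{-j}\sum_{x\in I_j}U_x$ are independent and converge almost surely to $\Er[U_0]/2$. So the probabilities $r_j$ that they exceed $\Er[U_0]+1$ are summable. Apply Lemma \ref{conc} with $f_x=\psi_x(a_j)$ and $M=1$, and use stationarity. With $C:=2+256\delta+\Er[U_0]$, this gives
\[\Pr\Big(\sum_{x\in I_j}\psi_x(a_j)>C\Big)\leq2q_j^2+r_j\]
for large $j$. By \eqref{half}, it follows that
\[p_j/2\leq\Pr(E_j(\delta/2,C))+2q_j^2+r_j.\]
For large $j$ we have $2q_j^2\leq q_j/8$. Summing, and using Lemma \ref{blocks} and \eqref{qp},
\[\frac12\sum_{j\leq J}p_j\leq C'+\frac14\sum_{j\leq J}p_j\]
with $C'$ independent of $J$. This proves (iii).
\end{proof}

We finish the section with two consequences for the original model. The first is the sharp form of \cite[Theorem 2]{bo}.

\begin{cly}\label{diff}
Suppose that $\beta>1$ and $\Eb[\eta^2]<\infty$, and let
\begin{align*}
\Gc^\omega(t)&:=\nu t-\nu\lambda\sum_{x=0}^{\lfloor\nu t\rfloor-1}(m_x-\Eb[\eta]),\\
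\vartheta^2&:=\nu^3\big(\lambda\Eb[\eta^2]+\lambda(\lambda-2)\Er[m_0^2]+\lambda^2(\lambda-1)\Eb[\eta]^2\big).
\end{align*}
Then, for $\Pr$-a.e.\ $\omega$, the process $(X_{nt}-\Gc^\omega(nt))/(\vartheta\sqrt n)$ converges under $P^\omega$ to a standard Brownian motion. Conversely, if any of the three CLTs holds with some centring and with scaling $c\sqrt t$, where $c>0$, then $\Eb[\eta^2]<\infty$.
\end{cly}
\begin{proof}
Here $b_n^2\sim n\Eb[\eta^2]$ and $\nu^3\sigma_n^2\to\vartheta^2$. By the strong law, $\sum_{x<Mn}E^\omega[\eta_{x,1}^2;\eta_{x,1}>b_n]=o(n)$ almost surely. This sum bounds both $b_n^2N_n(b_n)$ and $b_n\sum_{x<Mn}(m_x-\hm_x)$. So Theorem \ref{thmAS} applies, and $\Gc_n^\omega$ may be replaced by $\Gc^\omega$.

For the converse, Theorem \ref{thmC} gives \eqref{DA}. By Theorem \ref{thmF} and the convergence of types, $\sigma_n$ is bounded. Hence so is $\ell$.
\end{proof}

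\begin{cly}\label{reg}
Suppose that $\beta>1$ and that, for some constant $C$, we have $E^\omega[\eta^2]\leq Cm_0^2<\infty$ almost surely. Then the quenched CLT holds almost surely if and only if $\Eb[\eta^2]<\infty$.
\end{cly}
\begin{proof}
Only necessity remains to be shown. By the Paley-Zygmund inequality, $\omega_x(m_x/2,\infty)\geq1/(4C)$. So $N_n(b_n)\to0$ almost surely forces $m_{n-1}\leq2b_n$ for all large $n$. Hence $\sum_n\Pr(m_0>2b_n)<\infty$, which means that $\Er[1/D(m_0/2)]<\infty$.

Let $\ell_*(u):=\Er[(m_0\wedge u)^2]$. Since $\ell\leq C\ell_*$, we get $\Er[m_0^2/\ell_*(m_0)]<\infty$. Both $\ell_*(u)$ and $u^2/\ell_*(u)$ are non-decreasing, so $(m_0\wedge u)^2/\ell_*(u)\leq m_0^2/\ell_*(m_0)$ for all $u$. The left-hand side has mean $1$. By dominated convergence, $\ell_*(u)$ therefore cannot tend to infinity. Thus $\Eb[\eta^2]\leq C\Er[m_0^2]<\infty$.
\end{proof}

The assumption of Corollary \ref{reg} holds for exponential traps and for point masses, and it cannot be dropped. Indeed, take a law for $\eta$ that satisfies \eqref{DA} and has infinite variance. If every $\omega_x$ equals this law, then the almost sure CLT holds. If the $\omega_x$ are point masses at independent samples from it, then the almost sure CLT fails.

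\section{Subcritical Galton-Watson trees}\label{Sub}
We now apply the results to the tree model of \cite{bo}. Let $\xi$ be an offspring variable with generating function $f$ and mean $\mu\in(0,1)$, such that $\Pr(\xi\geq2)>0$. Let $\xi^*$ be its size-biased version, $\Pr(\xi^*=k)=k\Pr(\xi=k)/\mu$. The tree conditioned to survive (see \cite{ke}) has an infinite backbone $\rho_0,\rho_1,\dots$. Each backbone vertex carries an independent number $d$, distributed as $\xi^*-1$, of further children called buds. Each bud is the root of an independent unconditioned Galton-Watson tree. A backbone vertex, together with its buds and their descendants, is called a branch.

The $\beta$-biased walk $\Xc$ starts at $\rho_0$. At each step it moves to a neighbour, chosen with weight $\beta$ for each child and weight $1$ for the parent. We write $|\Xc_t|$ for its distance from $\rho_0$ at time $\lfloor t\rfloor$. We work in the ballistic phase, which by \cite{bo} is
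\begin{equation}\label{ball}
1<\beta<\mu^{-1},\qquad\Er[\xi^2]<\infty.
\end{equation}
The three CLTs for $|\Xc_t|$ are defined as in Section \ref{Int}.

\subsection{Reduction to a randomly trapped random walk}
As in \cite{bo}, we project the walk onto the backbone. Set $X_t=x$ when $\Xc_t$ is in the branch of $\rho_{x+1}$. For $x\geq0$, let $\omega_x$ be the law of the time the walk from $\rho_{x+1}$ takes to reach $\rho_x$ or $\rho_{x+2}$. The direction of exit is independent of this time, and it is forward with probability $\beta/(\beta+1)$. So $X$ is an RTRW, in the variant started from $-1$.

For a finite tree, let $\Lambda:=\sum_v\beta^{|v|}$, where $v$ ranges over its vertices and $|v|$ is the distance from its root. For the unconditioned Galton-Watson tree, $\Er[\Lambda]=w:=(1-\beta\mu)^{-1}$. Let $S:=\sum_{i=1}^d\Lambda_i$, where the $\Lambda_i$ belong to the trees rooted at the buds of $\rho_1$.

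\begin{lem}\label{trap}
We have $m_0=1+\frac{2\beta}{\beta+1}S$, and $E^\omega[\eta^r]\leq r!((1+\lambda)m_0)^r$ for $r\in\Nb$. Moreover, $\ell(u)$ is of the same order as $\Er[(S\wedge u)^2]$ as $u\to\infty$. Condition \eqref{DA} holds if and only if the latter function varies slowly.
\end{lem}
\begin{proof}
The mean time to reach the parent of a non-backbone vertex $v$ from $v$ is $2\Lambda_v-1$, where $\Lambda_v$ belongs to the tree of descendants of $v$ (see \cite[Chapter 2]{lp}). Before leaving the branch, the walk enters each bud from $\rho_1$ on average $\beta/(\beta+1)$ times. This gives $m_0$.

If $v$ lies $k$ generations below bud $i$, then $\Lambda_v\leq\beta^{-k}\Lambda_i$. So the mean time to reach $\rho_1$ from a descendant of that bud, or from the bud itself, is at most $2\Lambda_i\beta/(\beta-1)\leq\lambda m_0$. The exit time $\tau$ of the branch thus has mean at most $(1+\lambda)m_0$ from every starting vertex. The moment bound follows by induction, as in Kac's moment formula, from $\tau^r\leq r\sum_{k=0}^{\tau-1}(\tau-k)^{r-1}$ and the Markov property.

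The Paley-Zygmund and Markov inequalities now give
\[c\,\Pr(m_0>2u)\leq\oF(u)\leq C\,\Er[(m_0/u\wedge1)^3].\]
With $\ell_*(u)=\Er[(m_0\wedge u)^2]$, the first inequality and the case $r=2$ show that $c'\ell_*\leq\ell\leq C'\ell_*$. By the first inequality again, \eqref{DA} implies $u^2\Pr(m_0>u)=o(\ell_*(u))$, so $\ell_*$ varies slowly. Conversely, for every $\eps>0$ the second inequality gives
\[u^2\oF(u)\leq C\big(\eps\ell_*(u)+u^2\Pr(m_0>\eps u)\big).\]
So slow variation of $\ell_*$ implies \eqref{DA}. Finally, $m_0$ is an affine function of $S$.
\end{proof}

\begin{lem}\label{proj}
Under \eqref{ball}, the results of Sections \ref{FCLT}--\ref{AS} hold with $|\Xc_t|$ in place of $X_t$.
\end{lem}
\begin{proof}
A branch has height greater than $h$ with probability at most $\Er[d]\mu^h$. Since $X_t\leq t$, the Borel-Cantelli lemma gives an almost surely finite $C_\omega$ such that $0\leq|\Xc_t|-X_t\leq C_\omega\log(2+t)$ for all $t$. This error does not affect the invariance principles.

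For the converses, Lemma \ref{slow} is not needed, because $\Eb[\eta]<\infty$ by Lemma \ref{trap}. Apart from that lemma, the proofs use the CLT only through Lemma \ref{notG}. There $k(u)$ is of order $u$. Since $\eta\geq1$, we have $\psi_x(u)\geq u^{-2}$ for $u\geq1$. So the hypotheses of that lemma give $n\leq u^2$ and $K(u)=O(\sqrt u)$, and hence $t=O(u^3)$. The error is therefore $o(k(u))$, which Lemma \ref{notG} allows.
\end{proof}

\subsection{Central limit theorems on the tree}
It remains to study the truncated second moment of $S$. We use Laplace transforms, which are insensitive to the lattice structure of $\Lambda$. For a non-negative variable $Z$ with finite positive mean, let
\[\chi_Z(s):=s^{-2}\Er[e^{-sZ}-1+sZ].\]
This function is decreasing, while $s^2\chi_Z(s)$ is increasing. As $s\to0$, we have $s\chi_Z(s)\to0$ and $\chi_Z(s)\to\Er[Z^2]/2\in(0,\infty]$. By \cite[Theorem 8.1.6]{bgt}, $\chi_Z$ varies slowly at $0$ if and only if $\Er[Z^2;Z\leq u]$ varies slowly at infinity. This is equivalent to slow variation of $\Er[(Z\wedge u)^2]$, and in that case both truncated moments are asymptotic to $2\chi_Z(1/u)$. Write
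\[\Xi(u):=\Er[\xi^3;\xi\leq u].\]

\begin{thm}\label{thmT}
Assume \eqref{ball}.
\begin{enumerate}[(i)]
\item The quenched CLT for $|\Xc_t|$ holds almost surely if and only if $\beta^2\mu<1$ and $\Er[\xi^3]<\infty$. In this case, for almost every tree, $(|\Xc_{nt}|-\Gc^\omega(nt))/(\vartheta\sqrt n)$ converges to a standard Brownian motion.
\item The annealed CLT and the quenched CLT in probability each hold if and only if either
\begin{itemize}
\item $\beta^2\mu<1$ and $\Xi(u)$ varies slowly, or
\item $\beta^2\mu=1$ and $\Xi(u)+\log u$ varies slowly.
\end{itemize}
In these cases the invariance principles of Theorem \ref{thmF} hold for $|\Xc|$. If $\beta^2\mu=1$ and $\Er[\xi^3]<\infty$, then the scaling is of order $\sqrt{n\log n}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\varphi(s):=\Er[e^{-s\Lambda}]=1-ws+s^2\chi_\Lambda(s)$. The branching property gives $\varphi(s)=e^{-s}f(\varphi(\beta s))$. Expanding $f$ to second order at $1$, we find that, as $s\to0$,
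\[\chi_\Lambda(s)=\beta^2\mu\,\chi_\Lambda(\beta s)+A+o(1),\qquad A:=\tfrac12+\beta\mu w+\tfrac12f''(1)\beta^2w^2>0.\]
Iterating this relation gives three regimes:
\begin{itemize}
\item if $\beta^2\mu<1$, then $\chi_\Lambda$ is bounded;
\item if $\beta^2\mu=1$, then $\chi_\Lambda(s)\sim A\log(1/s)/\log\beta$;
\item if $\beta^2\mu>1$, then $\chi_\Lambda(s)\geq s^{-\eps}$ for some $\eps>0$ and all small $s$.
\end{itemize}
Next, $\Er[e^{-sS}]=\Er[e^{-yd}]$, where $y=-\log\varphi(s)=ws-s^2\chi_\Lambda(s)+O(s^2)$. In particular $y\sim ws$, and the monotonicity properties of $\chi_d$ give $\chi_d(y)\sim\chi_d(ws)$. Therefore
\begin{equation}\label{chiS}
\chi_S(s)=\Er[d]\chi_\Lambda(s)+(w^2+o(1))\chi_d(ws)+O(1).
\end{equation}
Note also that $\Er[d^2;d\leq u]=\Xi(u+1)/\mu+O(1)$.

By \eqref{chiS}, $\Er[S^2]<\infty$ if and only if $\beta^2\mu<1$ and $\Er[\xi^3]<\infty$. Part (i) now follows from Lemmas \ref{trap} and \ref{proj} and Corollaries \ref{diff} and \ref{reg}.

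For (ii), by Theorem \ref{thmC} and Lemmas \ref{trap} and \ref{proj}, we must decide when $\chi_S$ varies slowly. If $\beta^2\mu>1$, it grows at least polynomially, so it does not vary slowly. If $\beta^2\mu<1$, then \eqref{chiS} shows that it varies slowly if and only if $\chi_d$ does, that is, if and only if $\Xi$ does.

Suppose that $\beta^2\mu=1$. Let $Z$ be distributed as $d$ with probability $1/2$, and otherwise have the Pareto tail $(u_0/u)^2$ for $u\geq u_0$. For a suitable $u_0$, \eqref{chiS} reads $\chi_S(s/w)\sim2w^2\chi_Z(s)$. So $\chi_S$ varies slowly if and only if $\Xi(u)/\mu+2u_0^2\log u$ does. A positive non-decreasing function varies slowly exactly when its increment over $[u,2u]$ is of smaller order than its value. The positive constants in this sum are therefore irrelevant, which gives the stated condition.

Finally, if $\beta^2\mu=1$ and $\Er[\xi^3]<\infty$, then $\ell(u)$ is of order $\log u$. Hence $b_n$ is of order $\sqrt{n\log n}$.
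\end{proof}

If $\beta>1$ but \eqref{ball} fails, then $\Er[S]=\infty$ and so $\Eb[\eta]=\infty$. In that case Theorem \ref{thmC} shows that the position $X_t$ along the backbone satisfies none of the three CLTs.

\begin{thebibliography}{99}

\bibitem{bccr}
G.~Ben~Arous, M.~Cabezas, J.~\v{C}ern\'y, and R.~Royfman.
Randomly trapped random walks.
\emph{Ann. Probab.}, 43(5):2405--2457, 2015.

\bibitem{bf}
G.~Ben~Arous and A.~Fribergh.
Biased random walks on random graphs.
arXiv:1406.5076, 2014.

\bibitem{bgt}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\emph{Regular variation}.
Cambridge University Press, Cambridge, 1987.

\bibitem{bo}
A.~Bowditch.
Central limit theorems for biased randomly trapped random walks on $\Zb$.
arXiv:1611.06879, 2016.

\bibitem{bo3}
A.~Bowditch.
Escape regimes of biased random walks on Galton-Watson trees.
arXiv:1605.05050, 2016.

\bibitem{bo2}
A.~Bowditch.
Non-Gaussian fluctuations of randomly trapped random walks.
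arXiv:1812.02369, 2018.

\bibitem{dg}
D.~Dolgopyat and I.~Goldsheid.
Quenched limit theorems for nearest neighbour random walks in 1D random environment.
arXiv:1012.2503, 2010.

\bibitem{ek}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov processes: characterization and convergence}.
Wiley, New York, 1986.

\bibitem{gz}
E.~Gin\'e and J.~Zinn.
Necessary conditions for the bootstrap of the mean.
\emph{Ann. Statist.}, 17(2):684--691, 1989.

\bibitem{go}
I.~Goldsheid.
Simple transient random walks in one-dimensional random environment: the central limit theorem.
\emph{Probab. Theory Related Fields}, 139(1-2):41--64, 2007.

\bibitem{hj}
J.~Hoffmann-J{\o}rgensen.
Sums of independent Banach space valued random variables.
\emph{Studia Math.}, 52:159--186, 1974.

\bibitem{ke}
H.~Kesten.
Subdiffusive behavior of random walk on a random cluster.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22(4):425--487, 1986.

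\bibitem{lai}
T.~L. Lai.
Limit theorems for delayed sums.
\emph{Ann. Probab.}, 2(3):432--440, 1974.

\bibitem{lp}
R.~Lyons and Y.~Peres.
\emph{Probability on trees and networks}.
Cambridge University Press, New York, 2016.

\bibitem{pe}
J.~Peterson.
\emph{Limiting distributions and large deviations for random walks in random environments}.
PhD thesis, University of Minnesota, 2008. arXiv:0810.0257.

\bibitem{pr}
Yu.~V. Prokhorov.
Some remarks on the strong law of large numbers.
\emph{Theory Probab. Appl.}, 4(2):204--208, 1959.

\bibitem{zi}
O.~Zindy.
Scaling limit and aging for directed trap models.
\emph{Markov Process. Related Fields}, 15(1):31--50, 2009.

\end{thebibliography}
\end{document}
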